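\documentclass[11pt]{article}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\title{The Range of Exponents of Oscillatory Matrices\\ with Prescribed Matrix and Inverse Bandwidths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a symmetric oscillatory matrix of order $n$, and let $p,q$ be the half-bandwidths of $A$ and $A^{-1}$. Xie found the largest value $M$ of the exponent $e(A)$ at fixed $(n,p,q)$. We find every value. Put $a=\min\{p,q\}$, $b=\max\{p,q\}$ and $s=\lfloor ab/(a+b)\rfloor$. The exponents that occur are exactly the integers from $\mu$ to $M$, where
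\[
\mu=\ce{\frac{n-1}{a}}\quad\text{if }a+b\ge n\text{ or }2s>a,
\qquad
\mu=\ce{\frac{n-g}{2s}}\quad\text{otherwise}.
\]
Here $g=0$ for even $a$, while for odd $a$ one has $g=2$ if $b\le a+1$ and $g=3$ if $b=a+2$. There are exactly four exceptional triples $(a,b,n)$, at which the first formula replaces the second. We also obtain the full range without symmetry, when all four one-sided bandwidths are prescribed.

For the exponent $e_k(A)$ of the minors of order $k$, we determine the maximum for all $(n,p,q,k)$. We determine all its values when $p+q\ge n$ or $|n-2k|\ge p+q-1$. Each value is realized by an integer matrix of determinant one.
\end{abstract}

\section{Introduction}

All matrices in this paper are real and square, of order $n\ge2$. \emph{Totally nonnegative} (TN) means that no minor is negative, and \emph{totally positive} (TP) means that every minor is positive. A TN matrix $A$ with a TP power is \emph{oscillatory}, and its \emph{exponent} $e(A)$ is the least $r\ge1$ such that $A^r$ is TP. The classical bound is $e(A)\le n-1$ \cite{GantmacherKrein}. Fallat and Liu described the case of equality \cite{FallatLiu}, and Zarai and Margaliot computed the exponent for several patterns of bidiagonal factors \cite{ZaraiMargaliot}.

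Following Alseidi and Garloff \cite{AlseidiGarloff}, let $e_k(A)$ be the least $r\ge1$ such that every minor of order $k$ of $A^r$ is positive. Thus $e(A)=\max_{1\le k<n}e_k(A)$. Xie showed that these numbers are determined by two permutations, one for each triangular factor of $A$ \cite{XieProfiles}.

The closest earlier work is \cite{XieSparsity}, where the half-bandwidths $p,q$ of a symmetric oscillatory matrix and its inverse are prescribed together. That paper lists the feasible pairs and finds the largest exponent at each pair. It finds the largest $e_k$ when $p+q\ge n$. From below it gives $e_k\ge\lceil(n-k)/p\rceil$ and $e_k\ge\lceil k/q\rceil$, each of which is sharp if only one of the two bandwidths is restricted.

This leaves two questions: how small can the exponent be under both restrictions, and which intermediate values occur? Theorem~\ref{thm:main} answers both for every $(n,p,q)$, and Corollary~\ref{cor:nonsym} removes the symmetry assumption. The two restrictions interact, and the earlier lower bounds can fail to be sharp by a constant factor. For $p=3$ and large $n$, the least exponent is about $n/2$ if $3\le q\le5$ and about $n/3$ if $q\ge6$. Theorem~\ref{thm:orders} and Proposition~\ref{prop:wide} treat the individual minor orders. They do not give the minimum of $e_k$ when $p+q<n$ and $|n-2k|<p+q-1$.

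The proofs express exponents through costs of paths in the rank table of a permutation. This rests on Tiskin's min-plus formula for the Demazure product \cite{Tiskin}; see also \cite{Pflueger}. We also use the convexity of least path costs in the number of steps, a principle due to Aggarwal, Schieber and Tokuyama \cite{AST}. Both facts are proved below in the form needed.

\section{Preliminaries}

Intervals such as $[x,y]$ and $(x,y]$ consist of integers, and $u_+=\max\{u,0\}$. The lower and upper half-bandwidths of a matrix are denoted by $\bw_-$ and $\bw_+$. For a symmetric matrix both are written $\bw$.

A \emph{word} $Q=(i_1,\ldots,i_P)$ has letters in $[1,n-1]$. It is \emph{complete} if every letter occurs. An \emph{increasing run} is a subsequence $(i,i+1,\ldots,j)$, whose terms need not be adjacent in $Q$. Decreasing runs are defined likewise. Put $U(Q)=\prod_{j}(I+c_jE_{i_j,i_j+1})$, with arbitrary $c_j>0$.

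Place the labels $1,\ldots,n$ in increasing order. Let the letter $i$ interchange the labels in positions $i,i+1$ if the left one is smaller. For complete $Q$ and $1\le k<n$, let $t_k(Q)$ be the least $r$ such that $Q^r$ brings the labels $1,\ldots,k$ to the last $k$ positions.

\begin{lemma}[{\cite[Lemma~5.1]{XieProfiles}, \cite[Lemmas~3.1 and~3.2]{XieSparsity}}]
\label{lem:dictionary}
The oscillatory matrices are the products $A=U(Q_-)^T\Delta U(Q_+)$ with $Q_\pm$ complete and $\Delta$ positive diagonal. If $A$ is symmetric, one may take $Q_-=Q_+$. We have
\[
e_k(A)=\max\{t_k(Q_-),t_k(Q_+)\},
\]
and $\bw_\pm A$ and $\bw_\pm A^{-1}$ are the lengths of the longest increasing and the longest decreasing run of $Q_\pm$. Deleting letters from a word cannot decrease $t_k$.
\end{lemma}

Throughout, $a=\min\{p,q\}$, $b=\max\{p,q\}$ and $s=\lfloor pq/(p+q)\rfloor$.

\begin{theorem}[{\cite[Theorems~4.1, 4.4, 4.6 and~5.1]{XieSparsity}}]
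\label{thm:known}
A symmetric oscillatory matrix with $(\bw A,\bw A^{-1})=(p,q)$ exists if and only if $2\le p,q\le n-1$ or $(a,b)=(1,n-1)$. The largest exponent of such a matrix is
\begin{equation}
\label{eq:M}
M=\begin{cases}
n-a+1-\lfloor(n-a)/b\rfloor,&p+q\le n,\\
\max\{\lfloor n/2\rfloor,n-a\},&p+q\ge n.
\end{cases}
\end{equation}
Every such matrix satisfies
\begin{equation}
\label{eq:known}
\max\left\{\ce{\frac{n-k}p},\ce{\frac kq}\right\}\le e_k(A)\le
\min\{\max\{k,n-p\},\max\{n-k,n-q\}\}.
\end{equation}
If $p+q\ge n$, the word $Q_0=(n-1,n-2,\ldots,n-q+1,\,1,2,\ldots,p)$ has bandwidths $(p,q)$ and attains the upper bound in \eqref{eq:known} for every $k$.
\end{theorem}

We call the pairs in this theorem \emph{feasible}.

\begin{lemma}[{\cite[Theorem~5.9 and its proof]{XieProfiles}}]
\label{lem:rotation}
For $1\le m<n$ there is a complete word whose longest increasing and decreasing runs have lengths $m$ and $n-m$, and which has $t_k=\max\{\lceil(n-k)/m\rceil,\lceil k/(n-m)\rceil\}$ for every $k$.
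\end{lemma}

\section{Rank tables and path costs}

\subsection{Paths and bottlenecks}

The permutation $w$ of a word $Q$ sends each label to its position after $Q$ has been applied. Every permutation arises in this way. The \emph{rise} of $w$ is $\max_i(w(i)-i)$, and its \emph{drop} is $\max_i(i-w(i))$. Its \emph{rank table} is
\[
\rho(x,y)=\#\{i\le x:w(i)>y\}\qquad(0\le x,y\le n).
\]
We call $z\in[0,n]$ a \emph{cut} and $\phi(z)=\rho(z,z)$ its \emph{flux}. The flux also counts the $i>z$ with $w(i)\le z$.

The rightmost of the labels $1,\ldots,i$ advances whenever the letter equal to its position occurs. Hence $Q$ contains the run $(i,\ldots,j)$ if and only if $\rho(i,j)\ge1$. So the longest increasing run has the length of the rise, and by reflection the longest decreasing run has the length of the drop. Also, $Q$ is complete if and only if $\phi\ge1$ on $[1,n-1]$, and then we call $w$ complete. Let $\W(p,q)$ be the set of complete permutations with rise exactly $p$ and drop exactly $q$.

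The rise and drop are at most $p$ and $q$ if and only if
\begin{equation}
\label{eq:band}
\rho(x,y)\le\min\{(p+x-y)_+,\ \max\{q,x-y\}\}\quad\text{for all }x,y,
\end{equation}
and it suffices to check this for $y-x=p$ and for $x-y=q$. We always have $\rho(x,y)\ge x-y$. Counting the points $(i,w(i))$ in a rectangle gives the Monge inequality
\begin{equation}
\label{eq:monge}
\rho(x,y)+\rho(x',y')\le\rho(x,y')+\rho(x',y)\qquad(x\le x',\ y\le y').
\end{equation}
Write $w\le w'$ if $\rho\le\rho'$ everywhere; this is the Bruhat order. Interchanging two entries of $(w(1),\ldots,w(n))$ that stand in increasing order raises $w$.

An \emph{$r$-step path} is a sequence of cuts $x_0,\ldots,x_r$. Its \emph{cost} is $\sum_{i=1}^r\rho(x_{i-1},x_i)$.

\begin{lemma}
\label{lem:path}
We have $t_k(Q)\le r$ if and only if every $r$-step path from $k$ to $n-k$ costs at least $k$.
\end{lemma}

\begin{proof}
Appending the letter $i$ to a word changes only column $i$ of its rank table, replacing $\rho(x,i)$ by $\min\{\rho(x,i-1),\rho(x,i+1)+1\}$. The table of the one-letter word $(i)$ is $(x-y)_+$, increased by one at $x=y=i$. Hence
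\[
\rho_{QQ'}(x,y)=\min_z\{\rho_Q(x,z)+\rho_{Q'}(z,y)\}
\]
when $Q'$ is one letter, and by induction for all $Q'$. Finally, $t_k(Q)\le r$ means that $\rho_{Q^r}(k,n-k)\ge k$.
\end{proof}

We may therefore write $t_k(w)$ and $e(w)=\max_kt_k(w)$. These numbers do not increase when $w$ is raised. The table of $w^{-1}$ is $\rho(y,x)+x-y$, so reversing paths gives $t_k(w^{-1})=t_{n-k}(w)$. Inversion also interchanges rise and drop. By Lemma~\ref{lem:dictionary}, our task is to find the values of $e$ and $t_k$ on $\W(p,q)$.

\begin{lemma}
\label{lem:bottleneck}
Let $w$ be complete, with rise at most $p$ and drop at most $q$.
\begin{enumerate}
\item[\textup{(a)}] Among any $p+q$ consecutive cuts, one has flux at most $s$.
\item[\textup{(b)}] If $z$ lies weakly between two consecutive terms of a path, inserting $z$ there increases the cost by at most $\phi(z)$.
\item[\textup{(c)}] If $e(w)\le r$, $1\le j<r$ and $|n-2z|\le jp\le n$, then $n\le jp+2(r-j)\phi(z)$.
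\item[\textup{(d)}] If $0\le y\le x\le n-p$ and $x+p-y\ge q$, then
\[
\phi(x)+\phi(x+p)+\#\{v\in(y,x]:w^{-1}(v)\le x\}\le x+p-y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Send each of the first $q$ cuts $x$ to $x+p$, and each of the last $p$ cuts $x$ to $x-q$. This permutes the cuts, at total cost $pq$. By repeated use of \eqref{eq:monge}, the identity matching costs no more. So the fluxes sum to at most $pq$.

(b) For $z$ between $x$ and $y$, \eqref{eq:monge} gives $\rho(x,z)+\rho(z,y)\le\rho(x,y)+\rho(z,z)$.

(c) Let $k$ and $k'$ be the floor and ceiling of $(n-jp)/2$. Taking $j$ steps of length $p$ gives paths of cost zero from $k$ to $n-k'$ and from $k'$ to $n-k$. Since $k'\le z\le k+jp$, some $i\in[0,j-1]$ satisfies $k'+ip\le z\le k+(i+1)p$. Insert $r-j$ copies of $z$ after the first $i$ steps of both paths, and exchange their tails at $z$. This produces $r$-step paths from $k$ to $n-k$ and from $k'$ to $n-k'$. Their total cost is at most $2(r-j)\phi(z)$ by (b), and at least $k+k'=n-jp$ by Lemma~\ref{lem:path}.

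(d) The first and third terms sum to $\rho(x,y)$, the number of entries greater than $y$ in the first $x$ positions. The second counts the entries at most $x+p$ in positions after $x+p$. All these entries are distinct and lie in $(y,x+p]$.
\end{proof}

\subsection{Permutations with prescribed bandwidths}

Call $(\alpha,\omega)$ an \emph{admissible pair} on $[0,n]$ if $\alpha$ and $\omega$ are integer functions with increments $0$ or $1$, and $\alpha>\omega$. Associate with it
\[
F(x,y)=\max\{0,\ x-y,\ \alpha(x)-\omega(y)\}.
\]
The $F$-cost of a path is its cost with $F$ in place of $\rho$.

\begin{lemma}
\label{lem:build}
For an admissible pair, $\rho(x,y)=\min\{F(x,y),x,n-y\}$ is the rank table of a complete permutation $w$. If every $r$-step path from $k$ to $n-k$ has $F$-cost at least $k$, then $t_k(w)\le r$. Suppose moreover that $w$ has rise at most $p$ and drop at most $q$.
\begin{enumerate}
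\item[\textup{(a)}] If $p<j<n$ and $\omega(j)>\omega(j-1)$, then the entry $j$ exceeds all earlier entries.
\item[\textup{(b)}] If $q<j<n$ and $\alpha(j)=\alpha(j-1)$, then $w(j)$ is smaller than all later entries.
\end{enumerate}
\end{lemma}

\begin{proof}
We check \eqref{eq:monge} for $F$ on unit squares. On a square centered on the diagonal, $F=\alpha(x)-\omega(y)$. On the other squares, $F$ is either $(\alpha(x)-\omega(y))_+$ or $x-y+((y-\omega(y))-(x-\alpha(x)))_+$. A convex function of a difference of nondecreasing functions of $x$ and $y$ satisfies \eqref{eq:monge}, so $F$ does.

The function $F-x$ is nonincreasing in both variables. Applying the concave nondecreasing map $u\mapsto\min\{u,0\}$ to it therefore preserves \eqref{eq:monge}. Likewise $\min\{F,x\}+y$ is nondecreasing in both variables and may be truncated at $n$. Thus $\rho$ satisfies \eqref{eq:monge}. It has the boundary values of a rank table, so its mixed differences form a permutation matrix. Completeness follows from $\alpha>\omega$.

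Consider a path from $k$ to $n-k$. If one step $(x,y)$ costs $x$, the earlier steps cost at least $k-x$. If it costs $n-y$, the later steps cost at least $y-n+k$. In all other cases the cost equals the $F$-cost. This proves the assertion on $t_k$.

For $x\ge1$, the number $\max_{i\le x}w(i)$ is the least $y$ with $\omega(y)\ge\alpha(x)$, or $n$ if there is none. In (a) we have $w(1)\le j<n$, so $\alpha(1)\le\omega(j)<\alpha(j)$. Hence $\alpha(x)=\omega(j)$ for some $x\ge1$, and $\max_{i\le x}w(i)=j$.

For $x<n$, the number $m(x)=\min_{i>x}w(i)$ is the least $y\ge1$ with $y-\omega(y)>x-\alpha(x)$. In (b) we have $m(j)\ge j+1-q\ge2$. So $y=m(j)-1$ satisfies $y-\omega(y)=j-\alpha(j)>j-1-\alpha(j-1)$. Hence $m(j-1)<m(j)$.
\end{proof}

The next lemma turns an upper bound on the drop into an equality.

\begin{lemma}
\label{lem:lengthen}
Let $1\le p,q<n$, and let $w$ have rise at most $p$ and drop at most $q$. Suppose that $q<j\le\min\{n,p+q\}$ and that $w(j)$ is smaller than all later entries. Then some $w'\ge w$ obeys the same bounds and has $w'(j)=j-q$. If $p+q\ge n$, some $w'\ge w$ obeys the same bounds and has $w'(1)=p+1$ and $w'(n)=n-q$.
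\end{lemma}

\begin{proof}
The entry $v=j-q\le p$ stands at a position $i\le j$. Suppose $i<j$. We claim that some $i'\in(i,j]$ has $v<w(i')\le i+p$. If $w(j)\le i+p$, take $i'=j$. Otherwise all entries from position $j$ on exceed $i+p$. The interval $(v,i+p]$ contains at least $i$ values, so one of them stands between positions $i$ and $j$.

Interchanging the entries at $i$ and $i'$ raises $w$, preserves both bounds, and moves $v$ to the right. Repeat until $v$ reaches position $j$.

If $p+q\ge n$, apply this with $j=n$. Then apply it to the reflected permutation $i\mapsto n+1-w(n+1-i)$, for which rise and drop are interchanged. Raising a permutation cannot increase its last entry, so the first equality survives.
\end{proof}

For disjoint $X,Y\subseteq[2,n-1]$, let $c(X,Y)$ be the cycle that ascends from $1$ through $X$ to $n$ and descends through $Y$ to $1$. Its rise is the largest gap in $X\cup\{1,n\}$, and its drop is the largest gap in $Y\cup\{1,n\}$. A word containing each letter once gives such a cycle with $X\cup Y=[2,n-1]$, where $i+1\in Y$ if and only if $i$ precedes $i+1$. In that case the following formula is \cite[Theorem~3.4]{XieSparsity}.

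\begin{lemma}
\label{lem:cycle}
For $2k\le n$, the cycle $c(X,Y)$ has
\[
t_k=k+|X\cap(k,n-k]|,\qquad t_{n-k}=k+|Y\cap(k,n-k]|.
\]
\end{lemma}

\begin{proof}
Put $h(x)=|X\cap[1,x]|$ and $m=h(n-k)-h(k)$. For $x,y\in[1,n-1]$, we have $\rho(x,y)=(1+h(x)-h(y))_+$ if $x\le y$, and $\rho(x,y)=x-y+(1-|Y\cap(y,x]|)_+$ if $x>y$. In both cases $\rho(x,y)\ge1+h(x)-h(y)$. So an $r$-step path from $k$ to $n-k$ inside $[1,n-1]$ costs at least $r-m$. A path through $0$ or $n$ costs at least $k$. Hence $t_k\le k+m$.

Conversely, if $k-1+m\ge1$, take a nondecreasing path with $k-1+m$ steps, each passing at most one point of $X$. It costs $k-1$, so $t_k\ge k+m$. Inversion gives the second formula.
\end{proof}

\subsection{Changing exponents by one}

Deleting a single letter can change an exponent by a large amount. The next lemma gives a condition that prevents this.

\begin{lemma}
\label{lem:delete}
Let $Q$ be complete, let $z$ occur at least twice in $Q$, and let $z'=z\pm1$ be a letter. Suppose that, when $Q$ is read cyclically, all occurrences of $z'$ lie between two successive occurrences of $z$. If $Q'$ is obtained by deleting one occurrence of $z$, then $t_k(Q)\le t_k(Q')\le t_k(Q)+1$ for every $k$.
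\end{lemma}

\begin{proof}
Repeat $Q$ periodically, with period $P=|Q|$, and regard positions in this sequence as times. We use the same times for $Q'$, with the deleted occurrences unavailable.

We use the exchange rectangle of \cite[Lemma~5.2]{XieProfiles}. Call the labels $1,\ldots,k$ small and the others large. The $i$th small label from the right passes the $j$th large label from the left at the letter $k-i+j$. This happens at the first occurrence of that letter after the exchanges $(i-1,j)$ and $(i,j-1)$. Call a sequence of $n-1$ letters from $k$ to $n-k$ with differences $\pm1$ a \emph{walk}, and embed it greedily in the periodic word. By induction on $i+j$, the last exchange occurs at the latest finishing time $T$ of a walk. Thus $t_k(Q)=\lceil T/P\rceil$, and it suffices to show that every walk finishes in $Q'$ by time $T+P$.

This is clear for a walk avoiding $z$. Otherwise write it as $\gamma_1\eta\gamma_2$, where $\eta$ extends from the first $z$ to the last and has $2m$ steps. The occurrences of $z'$ split those of $z$ into blocks, one per period. Let $\theta$ be the first time in the block that contains the first $z$ after $\gamma_1$ in $Q$.

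Replace $\eta$ by $\zeta=(z,z',z,\ldots,z',z)$, with $2m$ steps. In $Q$, the part $\gamma_1\zeta$ finishes no earlier than $\theta+mP$. In $Q'$, the first $z$ after $\gamma_1$ occurs no later than $\theta+P$: if that occurrence is deleted, the last one in the block of $\theta$ survives.

From there $\eta$ takes time at most $mP$. Indeed, keep one occurrence of each letter per period, including the current $z$. The steps $i\to i+1$ and $i+1\to i$ then take time $P$ together, and $\eta$ uses them equally often. So $\gamma_1\eta$ finishes in $Q'$ at most $P$ later than $\gamma_1\zeta$ does in $Q$. Since $\gamma_2$ avoids $z$, the same is true after $\gamma_2$ is appended.
\end{proof}

A \emph{unit chain} is a sequence in $\W(p,q)$ along which every $t_k$ changes by at most one at each step. Along a unit chain, neither $e$ nor any $t_k$ skips a value.

\begin{lemma}
\label{lem:frontier}
Let $w\in\W(p,q)$ satisfy $\rho(i,i+p-1)\ge1$, and let $i+p\le z<n$. Then a unit chain leads from $w$ to the permutation of a word in which $z$ occurs once.
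\end{lemma}

\begin{proof}
Choose a word for $w$ that moves the label $n$ last, so that the letter $n-1$ occurs once. Mark a run $(i,\ldots,i+p-1)$ and a decreasing run of length $q$. Each letter from $z$ on has at most one marked occurrence. For the letters $n-2,n-3,\ldots,z$ in turn, delete unmarked occurrences one at a time until a single occurrence remains. The next larger letter always occurs once, so Lemma~\ref{lem:delete} applies. The marked runs keep the rise and drop equal to $p$ and $q$.
\end{proof}

Let $p,q\ge2$ and $p\le y\le n-q$. Let $Y$ consist of $[y-p+2,y]$ and of the points of $[2,n-1]$ of the forms $y-p-2i$ and $y+iq$, with $i\ge0$. Put $X=[2,n-1]\setminus Y$ and $c_y=c(X,Y)$. The largest gaps are from $y-p+1$ to $y+1$ and from $y$ to $y+q$, so $c_y\in\W(p,q)$.

\begin{lemma}
\label{lem:thin}
For $2\le d\le p$, a unit chain leads from $c_y$ to a cycle $c(X',Y')$ with the following properties. The sets $X',Y'$ agree with $X,Y$ on $[2,y]$. Beyond $y$, the set $X'$ consists of the terms less than $n$ of an infinite sequence that starts at $y+1$ and has all gaps equal to $d$, except possibly one gap $d-1$. Beyond $y$, the set $Y'$ is $[y+q,n)\setminus X'$.
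\end{lemma}

\begin{proof}
First remove the points of $(y,y+q)$ from $X$, one at a time, except those in $y+1+d\mathbb Z$. If $d$ divides $q-1$, also keep $y+q-1$. The last point $x_0$ that is kept satisfies $x_0+d>y+q$, so no gap larger than $d$ is created.

Let $x_1<x_2<\cdots$ be the integers greater than $y+q$ and not in $y+q\mathbb Z$. Then $x_i\le x_0+id$. For $t=0,1,2,\ldots$, let $X\cap(y+q,n)$ consist of the numbers $\min\{x_i+t,\,x_0+id\}$ that are less than $n$. Put the other points of $(y+q,n)$ in $Y$.

The sequences $x_i+t$ and $x_0+id$ both have gaps between $1$ and $d$, and neither contains $q$ consecutive integers. Their minimum inherits both properties, so the cycles stay in $\W(p,q)$. At each step of either stage, every $|X\cap[1,z]|$ decreases by $0$ or $1$, and every $|Y\cap[1,z]|$ increases by $0$ or $1$. By Lemma~\ref{lem:cycle} this is a unit chain. For large $t$ it reaches the stated cycle.
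\end{proof}

\section{Exponents at fixed bandwidths}

Call $(a,b,n)$ \emph{exceptional} if it is one of
\[
(4,8,13),\qquad(4,11,17),\qquad(6,11,19),\qquad(8,13,25).
\]
We always have $s\ge\lfloor a/2\rfloor$. For $a\ge2$, solving $ab\ge(\lfloor a/2\rfloor+1)(a+b)$ gives
\begin{equation}
\label{eq:threshold}
2s>a\quad\Longleftrightarrow\quad b-a\ge
\begin{cases}
3,&a\text{ odd},\\
\infty,\ 8,\ 6,\ 6,&a=2,\ 4,\ 6,\ 8,\text{ respectively},\\
5,&a\ge10\text{ even}.
\end{cases}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $(p,q)$ be feasible at order $n$. If $a+b\ge n$, or $2s>a$, or $(a,b,n)$ is exceptional, put $\mu=\lceil(n-1)/a\rceil$. In all other cases put
\[
\mu=\ce{\frac{n-g}{2s}},\qquad
g=\begin{cases}
0,&a\text{ even},\\
2,&a\text{ odd and }b\le a+1,\\
3,&a\text{ odd and }b=a+2.
\end{cases}
\]
The exponents of the symmetric oscillatory matrices with $\bw A=p$ and $\bw A^{-1}=q$ are exactly the integers in $[\mu,M]$, where $M$ is given by \eqref{eq:M}. Each is attained by an integer matrix of determinant one.
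\end{theorem}

The last assertion follows from the first by taking $U(Q)^TU(Q)$ with all parameters equal to one. By inversion we may assume $p=a$ and $q=b$ in the proof. We first treat $p+q\ge n$. For $p+q<n$ we then prove the lower bound, attain it, and fill in the intermediate values.

\subsection{The case \texorpdfstring{$p+q\ge n$}{p+q >= n}}

\begin{proposition}
\label{prop:wide}
Let $(p,q)$ be feasible and $p+q\ge n$. On $\W(p,q)$, the values of $e$ are the integers in $[\lceil(n-1)/a\rceil,M]$. The values of $t_k$ are all the integers allowed by \eqref{eq:known}.
\end{proposition}

\begin{proof}
Assume $p\le q$, and use Lemma~\ref{lem:rotation} with $m=\min\{p,\lfloor n/2\rfloor\}$. The resulting permutation has rise at most $p$, drop at most $q$, and $t_k\le\max\{2,\lceil(n-k)/p\rceil\}$ for every $k$. So it meets the lower bound for $t_k$ or for $e$, unless that bound is one. If the bound for $t_k$ is one, take $m=n-k$ instead. If the bound for $e$ is one, then $p=q=n-1$, and we take the order-reversing permutation. In each case Lemma~\ref{lem:lengthen} raises the permutation to a minimizer $w\in\W(p,q)$ with $w(1)=p+1$ and $w(n)=n-q$.

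This $w$ has a word $Q'Q_0$, with $Q_0$ as in Theorem~\ref{thm:known}. Here $Q'$ uses only the letters $2,\ldots,n-2$ and puts the labels $2,\ldots,n-1$ in their final relative order. Then $Q_0$ moves the labels $n$ and $1$ into place.

Delete the letters of $Q'$ one at a time, smallest first. When a letter $z$ is deleted, $z-1$ occurs only in $Q_0$. If it occurs there twice, only smaller letters lie between the two occurrences. So Lemma~\ref{lem:delete} gives a unit chain ending at $Q_0$, which maximizes every $t_k$.
\end{proof}

For the rest of the proof of Theorem~\ref{thm:main}, let $a+b<n$. Feasibility then gives $a\ge2$.

\subsection{Lower bounds}

Let $w\in\W(a,b)$ and $r=e(w)$. By \eqref{eq:known}, $n\le ra+1$. This proves $r\ge\mu$ if $2s>a$ or the triple is exceptional. Assume that neither holds, so that $s=\lfloor a/2\rfloor$.

If $r\le2$, then $a+b<n$ forces $a=b$ and $n=2a+1$. Now $t_1\le2$ requires $w(1)=a+1$, and $t_{n-1}\le2$ requires $w(n)=a+1$. This is impossible, so $r\ge3$.

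\begin{lemma}
\label{lem:notight}
Under these assumptions, $n\le ra$.
\end{lemma}

\begin{proof}
Suppose $n=ra+1$. Lemma~\ref{lem:bottleneck}(c), with $j=r-1$, gives
\begin{equation}
\label{eq:highflux}
\phi(z)\ge s+1\qquad(s+1\le z\le n-s-1).
\end{equation}
If $a=2$, this forces $w(i)=i+2$ for all $i\le n-2$. Then $b\ge n-2$, contrary to $a+b<n$. So let $a\ge3$.

For $i\le3$, go from $i$ to $a+1-i$, and then to $n-i$ by $r-1$ steps of length $a$. Lemma~\ref{lem:path} gives $\rho(i,a+1-i)\ge i$, so $a+2-i\le w(i)\le a+i$. Consequently $\{w(1),w(2)\}=\{m-1,m\}$ for some $m\in\{a+1,a+2\}$. Also $w(1),w(2),w(3)$ lie in $(m'-4,m']$, where $m'\le a+3$ is their maximum.

If $b\le a+\delta$ and $\max\{\delta,s+1\}\le x\le n-a-s-1$, then Lemma~\ref{lem:bottleneck}(d) and \eqref{eq:highflux} give
\begin{equation}
\label{eq:count}
\#\{v\in(x-\delta,x]:w^{-1}(v)\le x\}\le a+\delta-2s-2.
\end{equation}
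Each choice of $x$ below lies in this range, since $n-a-s-1=(r-1)a-s$.

If $a$ is odd, then $b\le a+2$ by \eqref{eq:threshold}. Taking $(x,\delta)=(m,2)$ in \eqref{eq:count} gives $2\le1$.

If $a$ is even, \eqref{eq:highflux} covers $(r-1)a$ cuts. Lemma~\ref{lem:bottleneck}(a) therefore gives $a+b>(r-1)a$. Together with \eqref{eq:threshold}, the inequality $a+b<n$, and the exclusion of the exceptional triples, this leaves three cases.
\begin{itemize}
\item $a\ge6$, $r=3$ and $b\le a+4$. Taking $(x,\delta)=(m',4)$ gives $3\le2$.
\item $a=4$, $r=3$ and $b\le7$. Taking $(x,\delta)=(m,3)$ gives $2\le1$.
\item $a=4$, $r=4$ and $b\le10$. Take $(x,\delta)=(m+4,6)$. The left side of \eqref{eq:count} counts $m-1$, $m$, and the $\phi(m)\ge3$ entries greater than $m$ in the first $m$ positions. This gives $5\le4$.\qedhere
\end{itemize}
\end{proof}

For even $a$, the lemma says that $r\ge\mu$. Let $a=2s+1$, and suppose $n>2rs+g$. The lemma gives $r>g$, and hence $n\ge ga$. At least $ga$ consecutive cuts satisfy $|n-2z|\le ga$. By Lemma~\ref{lem:bottleneck}(c) with $j=g$, each has flux greater than $s$.

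If $g=3$, this contradicts Lemma~\ref{lem:bottleneck}(a), since $a+b\le3a$. If $g=2$, these cuts include $u+1,\ldots,u+2a$, where $u=\lceil n/2\rceil-a-1$. Here $u\ge1$, because $n\ge6s+3=3a$. Since $\phi(u)\ge1$, some $x\in(u,u+a]$ has $w^{-1}(x)\le u$. Lemma~\ref{lem:bottleneck}(d), with $y=x-1$, gives $2(s+1)+1\le a+1$, which is false. Therefore $r\ge\mu$ in all cases.

\subsection{Realizations of the minimum}

Call an admissible pair on $[0,N]$ \emph{$r$-sorting} if, for every $k\in[0,N]$, each $r$-step path from $k$ to $N-k$ has $F$-cost at least $k$.

Our starting point corresponds to odd--even transposition sorting. Let $\sigma\ge1$. Assign the positions $1,\ldots,2r\sigma$ alternately to two sets $X$ and $Y$, beginning with either, and put $h(x)=|X\cap[1,x]|$. The \emph{alternating pair} $(h+\sigma,h)$ is $r$-sorting, because a path from $k$ to $2r\sigma-k$ has $F$-cost at least $r\sigma+h(k)-h(2r\sigma-k)=k$. The next lemma adds positions without increasing $r$.

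\begin{lemma}
\label{lem:insert}
Let $(\alpha_0,\omega_0)$ be $r$-sorting on $[0,N_0]$, with associated function $F_0$, and let $2\le g\le r+1$. Insert $g$ new positions, symmetric about the center, with $\ell$ old positions between neighbors. Let $\pi(x)$ count the new positions up to $x$, and put $\bar x=x-\pi(x)$. Assume that
\begin{enumerate}
\item[\textup{(i)}] $F_0(u,v)=0$ whenever $v-u\ge\ell$;
\item[\textup{(ii)}] $F_0(u,v)=u-v$ whenever $u-v\ge(g-1)\ell$;
\item[\textup{(iii)}] $F_0(\bar x,\bar y)=\alpha_0(\bar x)-\omega_0(\bar y)$ whenever $0<\pi(x)=\pi(y)<g$.
\end{enumerate}
Then the following admissible pair is $r$-sorting on $[0,N_0+g]$:
\begin{equation}
\label{eq:insert}
\alpha(x)=\alpha_0(\bar x)+\min\{\pi(x),g-1\},\qquad
\omega(y)=\omega_0(\bar y)+(\pi(y)-1)_+.
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa(i,j)=1$ if $0<i=j<g$, and $\kappa(i,j)=(i-j)_+$ otherwise. We claim that
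\begin{equation}
\label{eq:split}
F(x,y)\ge F_0(\bar x,\bar y)+\kappa(i,j),\qquad i=\pi(x),\ j=\pi(y).
\end{equation}
The insertion adds $i-j$ to the term $\bar x-\bar y$ of $F_0$. It adds $\nu=\min\{i,g-1\}-(j-1)_+$ to the term $\alpha_0(\bar x)-\omega_0(\bar y)$.

If $j\ge i+2$, then \eqref{eq:split} follows from (i). If $j=i+1$, or if $i=j\in\{0,g\}$, then $\nu=0$ and $F=F_0$. If $0<i=j<g$, then $\nu=1$ and (iii) applies. If $i>j$, then $\bar x\ge\bar y$. In that case $\nu\ge i-j$ unless $(i,j)=(g,0)$, where (ii) applies. This proves the claim.

Take an $r$-step path from $k$ to $N_0+g-k$. By symmetry, its image under $x\mapsto\bar x$ runs from $\bar k$ to $N_0-\bar k$, so it has $F_0$-cost at least $\bar k$. Its image under $\pi$ runs from $i_0=\pi(k)$ to $g-i_0$. If this image meets $0$ or $g$, its descents alone have $\kappa$-cost at least $i_0$. Otherwise each step satisfies $2\kappa(i,j)\ge1+i-j$. Twice the $\kappa$-cost is then at least $r+2i_0-g\ge2i_0-1$, so again the $\kappa$-cost is at least $i_0$. Summing \eqref{eq:split} gives $F$-cost at least $\bar k+i_0=k$.
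\end{proof}

\begin{proposition}
\label{prop:minimizer}
If $a+b<n$, some $w\in\W(a,b)$ has $e(w)=\mu$ and $\rho(i,i+a-1)\ge1$ for an $i$ with $i+a\le\lceil n/2\rceil$.
\end{proposition}

\begin{proof}
Put $r=\mu$; the inequality $n>a+b$ gives $r\ge3$. Start with the alternating pair and insert up to two \emph{families} of positions by \eqref{eq:insert}, obtaining a pair on $[0,N]$. We use the following three cases.
\begin{enumerate}
\item[(A)] $a$ is even, $2s=a$, and the triple is not exceptional. Take $\sigma=a/2$ and no family, so that $N=ra$.
\item[(B)] $a$ is odd. Take $\sigma=(a-1)/2$ and one family of size $g$, with $\ell=2\sigma$. Here $g=r+1$ if $2s>a$, and otherwise $g$ is as in Theorem~\ref{thm:main}. Then $N=2r\sigma+g$, and the family starts at position $(r-g+1)\sigma+1$.
\item[(C)] $a$ is even, and $2s>a$ or the triple is exceptional. Take $\sigma=a/2-1\ge1$. First insert a family of size $r+1$ with $\ell=2\sigma$, and then one of size $r$ with $\ell=2\sigma+1$. Then $N=ra+1$, and the families occupy the positions congruent to $1$ and to $a/2+1$ modulo $a$.
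\end{enumerate}
In each case $N\ge n$, and each family is a progression with difference $a$. Call the positions in $X\cup Y$ \emph{ordinary}. Any $a$ consecutive positions include at least $2\sigma$ ordinary ones.

\emph{Band conditions.} The interval $(x,x+a]$ contains at least $\sigma$ points of $X$. Each family, with size $g$ and counting function $\pi$, satisfies $\min\{\pi(x),g-1\}\le(\pi(x+a)-1)_+$. Hence $F(x,x+a)=0$.

For $y<x$, let $\epsilon$ be the number of families with members on both sides of $(y,x]$. Formula \eqref{eq:insert} gives
\[
\alpha(x)-\omega(y)-(x-y)\le\sigma+\epsilon-|Y\cap(y,x]|.
\]
So $F(y+b,y)=b$ provided that each interval of $b$ positions contains at least $2(\sigma+\epsilon)$ ordinary ones. This holds when $\epsilon=0$. That settles (A), and also (B) with $g=2$, where only $a-1$ positions lie between the two members.

In (B) with $g=3$, an interval with $\epsilon=1$ contains at most one member of the family, and so at least $a+1=2\sigma+2$ ordinary positions. In (B) with $g=r+1$, any $a+3\le2a$ consecutive positions include at most two members, which gives the same count.

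In (C), the inserted positions are spaced $a/2$ apart. If $2s>a$, then \eqref{eq:threshold} shows that any $b-a$ consecutive positions include four ordinary ones. This gives $2\sigma+4$ in all. For an exceptional triple, any $b$ consecutive positions include $a=2\sigma+2$ ordinary ones, which suffices if $\epsilon\le1$. If $\epsilon=2$, the interval lies strictly between the extreme members of the second family and contains at most $2r-3$ inserted positions. No such interval exists for $(4,8,13)$. For the other three triples, $b-(2r-3)=a+2=2\sigma+4$.

\emph{Sorting.} The alternating pair satisfies (i)--(iii) of Lemma~\ref{lem:insert} with $\ell=2\sigma$, since any $2\sigma$ consecutive positions contain $\sigma$ points of each of $X$ and $Y$.

Before the second insertion in (C), we have the pair of case (B) with $a$ replaced by $\ell=2\sigma+1$ and with $g=r+1$. Its band conditions give (i), and they give (ii) because $(r-1)\ell\ge\ell+3$. On $[1,N_0-1]$ this pair is $(h'+\sigma+1,h')$ up to a common additive constant, where $h'$ counts the positions outside $Y$. Any $\ell$ consecutive positions contain $\sigma$ points of $Y$ and $\sigma+1$ others, which gives (iii). Thus the final pair is $r$-sorting in every case.

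Restrict it to $[0,n]$, and let $w$ be the permutation given by Lemma~\ref{lem:build}. Its rise and drop are at most $a$ and $b$. Moving the end of a path from $n-k$ to $N-k$ cannot increase its $F$-cost, so $e(w)\le r$.

\emph{Exact bandwidths.} The function $\omega$ increases at the points of $X$ and at all members of a family except the first. We choose the alternation so that $\omega$ increases at $j=a+1$. This is possible unless a family starts there, which happens only in (B) with $\sigma=1$ and $r=g+2$. In that case $a=3$ and $n\ge9$, and we choose the alternation so that $\omega$ increases at $j=5$. Always $j\le\min\{a+2,\lceil n/2\rceil\}$.

By Lemma~\ref{lem:build}(a), the entry $j$ exceeds all earlier entries. So it stands at a position $i'$ with $j-a\le i'<j$. Interchange the entries in positions $j-a$ and $i'$, if these differ. This raises $w$ and makes $w(j-a)=j$. It preserves the bounds, since the new drop at $i'$ is at most $j-2\le a$.

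Some $j'\in(b,a+b]$ belongs to $Y$. By Lemma~\ref{lem:build}(b), $w(j')$ was smaller than all later entries before the interchange. In particular $w(j')\le j'$, so $j'\ne i'$. As $i'\le a+1\le j'$, we have $j'>i'$, and the property survives. Lemma~\ref{lem:lengthen} now raises $w$ to a member of $\W(a,b)$. It has $\rho(j-a,j-1)\ge1$ and $e(w)\le\mu$, and the lower bound gives equality.
\end{proof}

\subsection{Intermediate values}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:frontier}, with $z=\lceil n/2\rceil$, to the permutation in Proposition~\ref{prop:minimizer}. The chain ends at a word in which $z$ occurs once. Each repetition of this word moves at most one label rightward across the cut $z$. Reversing all labels requires $\lfloor n/2\rfloor$ such moves. So the final exponent is at least $\lfloor n/2\rfloor$, and every integer in $[\mu,\lfloor n/2\rfloor]$ occurs.

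By Lemma~\ref{lem:cycle}, the cycle $c_a$ has
\[
t_1=n-a-\fl{\frac{n-a-1}{b}}\ge M-1.
\]
Apply Lemma~\ref{lem:thin} with $y=a$ and $d=2$. Then remove $2,\ldots,a-1$ from $Y'$, one at a time. This continues the unit chain, because the new gap is at most $a-1\le b$. At the end, $Y'$ has no two adjacent points and $X'$ has at most one adjacent pair. Each of these sets meets $(k,n-k]$ in at most $\lfloor(n-2k)/2\rfloor+1$ points. So the final exponent is at most $\lfloor n/2\rfloor+1$, and every integer in $[\lfloor n/2\rfloor+1,M-1]$ occurs. By Theorem~\ref{thm:known}, $M$ occurs and no larger value does.
\end{proof}

\begin{corollary}
\label{cor:nonsym}
Let $(p_-,q_-)$ and $(p_+,q_+)$ be feasible, with corresponding numbers $\mu_\pm$ and $M_\pm$. The exponents of the oscillatory matrices with $\bw_\pm A=p_\pm$ and $\bw_\pm A^{-1}=q_\pm$ are exactly the integers from $\max\{\mu_-,\mu_+\}$ to $\max\{M_-,M_+\}$. Each is attained by an integer matrix of determinant one.
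\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dictionary}, $e(A)=\max\{e(w_-),e(w_+)\}$, where $w_\pm\in\W(p_\pm,q_\pm)$ may be chosen independently.
\end{proof}

These are all the quadruples of bandwidths that occur \cite[Corollary~4.3]{XieSparsity}.

\begin{example}
For $n=12$ and $p=q=3$, the exponents are $5$, $6$ and $7$, although \eqref{eq:known} allows $4$. For $n=100$ and $p=3$, the least exponent is $49$ when $q=3,4,5$, and it is $33$ for every $q\ge6$. For $(n,p,q)=(9,3,5)$, case (B) gives $w=(4,5,1,7,8,2,9,3,6)$, which has the least exponent $3$.
\end{example}

\section{Individual minor orders}

Proposition~\ref{prop:wide} gives all values of $e_k$ when $p+q\ge n$. Now let $p+q<n$, so that $p,q\ge2$; we no longer assume $p\le q$. By inversion it suffices to treat $2k\le n$. For larger $k$, replace $(k,p,q)$ by $(n-k,q,p)$.

Put $\psi(m)=m-\lfloor m/q\rfloor$ and
\[
M_1=1+\psi(n-p),\qquad
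M_k=k+\psi\bigl((n-k-\max\{k,p\})_+\bigr)\quad(k\ge2).
\]
For integers $1\le\sigma\le s$ and $x\ge0$, define
\[
h_\sigma(x)=\max_{i,j\ge0}\bigl\{(i+j)\sigma-\max\{jq,\,ip-x\}\bigr\},
\]
where $i,j$ are integers. Average $jq$ and $ip-x$ with weights $1-\sigma/p$ and $\sigma/p$, and use $(1-\sigma/p)q\ge\sigma$. This gives the upper bound in
\begin{equation}
\label{eq:hbounds}
\sigma\lfloor x/p\rfloor\le h_\sigma(x)\le\sigma x/p.
\end{equation}
The lower bound comes from $(i,j)=(\lfloor x/p\rfloor,0)$.

\begin{theorem}
\label{thm:orders}
Let $(p,q)$ be feasible, $p+q<n$ and $2k\le n$. Among symmetric oscillatory matrices with $\bw A=p$ and $\bw A^{-1}=q$, the largest value of $e_k(A)$ is $M_k$. If $L=n-2k\ge p+q-1$, the values of $e_k(A)$ are exactly the integers in $[\mu_k,M_k]$, where
\[
\mu_k=\min_{1\le\sigma\le s}\ce{\frac{k+h_\sigma(L)}{\sigma}}.
\]
\end{theorem}

By \eqref{eq:hbounds}, $\lfloor L/p\rfloor+\lceil k/s\rceil\le\mu_k\le\lceil L/p+k/s\rceil$. These two bounds differ by at most one.

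\begin{proof}
\emph{The maximum.} As in the proof of \cite[Theorem~4.6]{XieSparsity}, keep an increasing run of length $p$ and one occurrence of each other letter. This does not decrease $t_k$. It gives a cycle $c(X,Y)$ in which $Y$ contains a block $B$ of $p-1$ consecutive points, and $X$ contains no $q$ consecutive points. An interval of length $m$ therefore contains at most $\psi(m)$ points of $X$. By Lemma~\ref{lem:cycle}, we must bound the number of points of $X$ in $J=(k,n-k]$.

If $k\ge p$, the bound $\psi(n-2k)$ suffices. Let $k<p$. If $B\not\subseteq J$, then $k\ge2$ and $J\setminus B$ is an interval of length at most $(n-k-p)_+$. If $B\subseteq J$, then $J\setminus B$ consists of two intervals with lengths $m,m'$ summing to $n-2k-p+1$. They contain at most
\[
\psi(m)+\psi(m')\le\psi(m+m'+1)=\psi(n-2k-p+2)
\]
points of $X$. Since $\psi$ is nondecreasing, $t_k\le M_k$ in every case.

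For $k\ge2$, the cycle $c_y$ with $y=\min\{\max\{k,p\},n-q\}$ attains $M_k$. Indeed, if $y=\max\{k,p\}$, its set $X$ has $\psi((n-k-y)_+)$ points in $J$. Otherwise $y=n-q<k$ and $J\subseteq X$. For $k=1$, let $Y$ consist of $[q+1,q+p-1]$ and the points $q+p-1+iq<n$ with $i\ge1$. Its complement $X$ in $[2,n-1]$ has $q-1+\psi(n-p-q)=\psi(n-p)$ points, and $c(X,Y)\in\W(p,q)$.

\emph{The lower bound.} Assume from now on that $L\ge p+q-1$. Let $w\in\W(p,q)$ and $r=t_k(w)$. For $m\ge1$, let $G(m)$ be the least cost of an $m$-step path from $k$ to $n-k$ that stays in $[k,n-k]$.

The function $G$ is convex. To see this, take optimal paths $(x_0,\ldots,x_{m-1})$ and $(y_0,\ldots,y_{m+1})$. Since $x_0\le y_1$ and $x_{m-1}\ge y_m$, some $i$ has $x_i\le y_{i+1}$ and $x_{i+1}\ge y_{i+2}$. Exchanging the tails after $x_i$ and $y_{i+1}$ gives two $m$-step paths. By \eqref{eq:monge}, their total cost is no larger.

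Put $\sigma=G(r+1)-G(r)$. As $G(1)=0$ and $G(r)\ge k$, convexity gives $\sigma\ge1$. Lemma~\ref{lem:bottleneck}(a),(b) gives $\sigma\le s$. By convexity again,
\begin{equation}
\label{eq:tangent}
G(m)\ge k+(m-r)\sigma\qquad(m\ge1).
\end{equation}

We claim that $G(i+j)\le\max\{jq,ip-L\}$ when $i+j\ge1$. Start at $k$ with a supply of $i$ steps $+p$ and $j$ steps $-q$. While both kinds remain, take $+p$ if it stays in $[k,n-k]$, and otherwise take $-q$. The latter step stays in the interval because $L\ge p+q-1$. These steps cost $0$ and $q$, respectively.

If only steps $-q$ remain, replace each by a step to $n-k$, which costs at most $q$ by \eqref{eq:band}. If only steps $+p$ remain, take them, shortening any that would pass $n-k$ and making the last one end at $n-k$. By \eqref{eq:band} they cost at most $(ip-jq-L)_+$ in all. This proves the claim.

The term $(i,j)=(0,0)$ in $h_\sigma(L)$ is smaller than the term $(1,0)$. So the claim and \eqref{eq:tangent} give $r\sigma\ge k+h_\sigma(L)$, and hence $r\ge\mu_k$.

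\emph{The minimum is attained.} Choose $\sigma$ attaining $\mu_k$, and write $h=h_\sigma$. Then $h(0)=0$, and the increments of $h$ are $0$ or $1$. For $x\ge0$ we have
\[
h(x+p)=h(x)+\sigma,\qquad h(x+q)\le h(x)+q-\sigma.
\]
For the first relation, shift $i$ by one in the definition; the terms with $i=0$ are nonpositive. For the second, shift $j$ by one. Extend $h$ to $\mathbb Z$ by the first relation. The second then holds on $\mathbb Z$.

Apply Lemma~\ref{lem:build} with $\omega(x)=h(x-k)$ and $\alpha=\omega+\sigma$. The two relations show that the rise and drop are at most $p$ and $q$. An $r$-step path from $k$ to $n-k$ has $F$-cost at least $r\sigma-h(L)$, so $t_k\le\mu_k$. By \eqref{eq:hbounds}, $h(p-1)<\sigma$, and so $\rho(k,k+p-1)\ge1$. Since $\sigma<p$, we have $\alpha(j)=\alpha(j-1)$ for some $j\in(q,p+q]$. Lemmas~\ref{lem:build}(b) and~\ref{lem:lengthen} now raise the permutation to a member of $\W(p,q)$, which must have $t_k=\mu_k$.

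\emph{Intermediate values.} Apply Lemma~\ref{lem:frontier} to this minimizer, with $i=k$ and $z=n-k$. The chain ends at a permutation with $\phi(n-k)=1$. Go from $k$ to $n-k$ in $\lfloor L/p\rfloor$ steps of length at least $p$, and stay there for $k-1$ steps. This costs $k-1$, so the final permutation has $t_k\ge k+\lfloor L/p\rfloor$.

Next take $y=\max\{k,p\}$, which is at most $n-q$. The cycle $c_y$ has $t_k=M_k$ if $k\ge2$, and $t_1=1+\psi(n-p-1)\ge M_1-1$ if $k=1$. Apply Lemma~\ref{lem:thin} with $d=p$. The $(i+1)$st point of $X'$ beyond $y$ is at least $y+ip$, and $X'$ has no point in $(k,y]$. So this chain ends with $t_k\le k+\lfloor L/p\rfloor+1$. The two chains and the maximizer together realize every integer in $[\mu_k,M_k]$.
\end{proof}

As in Corollary~\ref{cor:nonsym}, the statements on $e_k$ pass to nonsymmetric matrices by taking the maximum over the two triangular sides.

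\section{Conclusion}

At every order and every feasible choice of matrix and inverse bandwidths, with or without symmetry, the exponents of oscillatory matrices fill an explicit interval. Its lower end is governed by the two quantities $\min\{p,q\}$ and $2\lfloor pq/(p+q)\rfloor$. The first limits how far one label can travel in each repetition of the factor word. The second comes from the number of labels that can cross a bottleneck.

The largest $e_k$ is now known for all parameters, and the whole range of $e_k$ is known when $p+q\ge n$ or $|n-2k|\ge p+q-1$. For the remaining central orders, we have not determined the minimum of $e_k$, nor whether its values form an interval.

\end{document}
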